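\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Bip}{\operatorname{Bip}}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\Des}{\operatorname{Des}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title[Bipartitions of root systems and transitive relations]
{Bipartitions of root systems and of transitive relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hetyei and Krattenthaler proved that the lattice of bipartitional
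relations on an $n$-element set has the homotopy type of an
$(n-2)$-sphere, and that its M\"obius function takes only the values
$0$ and $\pm1$. We extend their results to three families of lattices:
the extended permutohedra on arbitrary finite transitive relations, their
analogues for arbitrary closed subsets of crystallographic root systems,
and the parabolic weak orders of all finite Coxeter groups. In general,
these lattices are neither graded nor semidistributive. We show that each
of their open intervals is contractible or homotopy equivalent to a
sphere, we decide which case occurs, and we find the dimension of the
sphere. That the members of the third family are lattices is part of a
conjecture of Dyer, which we prove for all finite Coxeter groups.
\end{abstract}

\maketitle

\section{Introduction}

The {\it weak order} on the symmetric group is among the best understood
posets in combinatorics. Its elements may be viewed as the transitive
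subsets of $\{(i,j):1\le i<j\le n\}$ that have a transitive complement.
It is a lattice, and each of its open intervals is contractible or
homotopy equivalent to a sphere. Bj\"orner \cite{Bj1} established both
facts for every finite Coxeter group.

If the pairs with $i<j$ are replaced by all of $X\times X$, where $X$ has
$n$ elements, one obtains the {\it bipartitional relations} of Foata and
Zeilberger \cite{FZ}, in the description due to Han \cite{Han}. Hetyei
and Krattenthaler \cite{HK} showed that they form a graded lattice
$\Bip(X)$ whose proper part is homotopy equivalent to $S^{n-2}$. They
also divided the intervals into {\it irregular} ones, which are
contractible, and {\it regular} ones, which have M\"obius function
$\pm1$.

Two common generalizations of these lattices have been proposed since.
Santocanale and Wehrung \cite{SW1} attached to each transitive relation
$E$ a lattice $\Reg(E)$, the {\it extended permutohedron}. For finite $E$
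they proved that it is semidistributive exactly when $E$ is a disjoint
sum of antisymmetric relations and full relations on two elements. In
that case all intervals are contractible or spherical, by a theorem of
McConville \cite{Mc}. These relations, the full relations, and their
disjoint sums seem to be the only ones for which the topology of all
intervals follows from earlier work.

Dyer \cite{Dy} considered the biclosed subsets of a parabolic set of
roots $\Phi^+\cup\Phi_J$, and called their inclusion order the
{\it parabolic weak order}. He conjectured that it is a lattice in which
joins are closures of unions \cite[\S2.5]{Dy}. For finite Coxeter groups
he proved this when $|J|\le1$, and he recorded the case $|J|\ge2$ as open
\cite[\S1.13, \S2.8]{Dy}. The recent progress on the conjecture in
\cite{BS2,BD} concerns infinite groups and $J=\emptyset$. Wang and Wang
\cite{WW} enumerated the parabolic weak orders of type $A$.

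We treat both generalizations, together with a third one, the lattices
$\Reg(E)$ for arbitrary closed subsets $E$ of crystallographic root
systems. First, we prove Dyer's conjecture for every finite Coxeter group
and every $J$ (see Theorem~\ref{T_struct} and Corollary~\ref{C_Dyer}).
Our main result then states that, in all three families, every open
interval is contractible or homotopy equivalent to a sphere. It
identifies the spherical intervals and gives their dimensions (see
Definition~\ref{D_regular} and Theorem~\ref{T_main}). In particular, all
values of the M\"obius function are $0$ or $\pm1$. For a transitive
relation with $\ell$ loops, whose associated poset has $c$ cover
relations, the whole lattice yields a sphere of dimension $\ell+c-2$. For
a parabolic weak order of a group of rank $r$ the dimension is
$r+c(J)-2$, where $c(J)$ counts the connected components of $J$ (see
Corollary~\ref{C_whole}).

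The proofs in \cite{HK} apply discrete Morse theory to the maximal chains
of a graded poset. Our lattices need not be graded or semidistributive
(cf.\ Example~\ref{E_ten}), so a different method is required. We retract
each interval, by means of a closure operator, onto a part of the product
of a Boolean lattice and lattices of bipartitions. Such retractions go
back to Bj\"orner's treatment of the weak order. What has to be added is
control of the symmetric part $V\cap-V$ of the top element $V$, which in
the weak order is empty. The factors that come from root systems are
handled by the nerve theorem. For the factors $\Bip(X)$ we use \cite{HK}.

The plan of the paper is the following. Section~\ref{sec:def} contains
the definitions, and Section~\ref{sec:retr} describes the retraction,
which is available when the top element of the interval ``splits.'' In
Section~\ref{sec:lattice} we prove Dyer's conjecture for finite groups,
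and in Section~\ref{sec:cover} we show that all elements of a parabolic
weak order split. The factors are analyzed in Section~\ref{sec:top}.
Sections~\ref{sec:cryst} and \ref{sec:trans} establish splitting for the
other two families. The main theorem follows in Section~\ref{sec:int}.

\section{Definition and elementary properties of regular closed sets}
\label{sec:def}

In this section we introduce the three families in a common language,
which is taken from \cite{SW1,SW2}, and we collect some facts on the
symmetric part of a closed set.

Let $\cl$ be a closure operator on a finite set $E$, with
$\cl(\emptyset)=\emptyset$. A subset is {\it open} if its complement in
$E$ is closed, and {\it clopen} (or {\it biclosed\/}) if it is both
closed and open. The largest open subset of $A$ is
$\inte(A)=E\setminus\cl(E\setminus A)$. A set $A$ is {\it regular closed}
if it is the closure of an open set or, equivalently, if
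$A=\cl(\inte(A))$. Under inclusion, the regular closed sets form a
lattice $\Reg(E)$, with
\[
\bigvee A_i=\cl\Bigl(\bigcup A_i\Bigr),\qquad
\bigwedge A_i=\cl\Bigl(\inte\Bigl(\bigcap A_i\Bigr)\Bigr).
\]
A closed subset of $E$ is always equipped with the restricted closure
operator.

Root systems are finite and reduced, and are not assumed to be
crystallographic unless we say so; see \cite[Ch.~1]{Hu2}. We write
$s_\alpha$ for the reflection in the root $\alpha$, and $G(A)$ for the
group generated by the $s_\alpha$ with $\alpha\in A$. For a set $J$ of
simple roots, $\Phi_J$ denotes the set of roots in the span of $J$.

\begin{definition}\label{D_settings}
We consider the following three settings.
\begin{enumerate}
\item[(T)] $E$ is a transitive relation on a finite set $X$, and $\cl$ is
transitive closure.
\item[(C)] $\Phi$ is a crystallographic root system. A subset is closed
(or {\em $\Z$-closed\/}) if, together with $\alpha$ and $\beta$, it
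contains $\alpha+\beta$ whenever this is a root. The set $E$ is any
closed subset of $\Phi$.
\item[(P)] $\Phi$ is any root system. A subset is closed (or
{\em $\R$-closed\/}) if, together with $\alpha$ and $\beta$, it contains
all roots $a\alpha+b\beta$ with $a,b\ge0$. The set $E$ is closed and
satisfies $E\cup-E=\Phi$.
\end{enumerate}
\end{definition}

The operator in (P) is Dyer's $2$-closure. In (T) we have
$\Reg(X\times X)=\Bip(X)$ by \cite[Th.~4.3]{SW1}. Recall from
\cite[Sec.~2]{HK} that a member of $\Bip(X)$ is given by an ordered
partition of $X$ in which some blocks are underlined: it consists of the
pairs $(x,y)$ for which the block of $x$ precedes that of $y$, or $x$ and
$y$ lie in the same underlined block.

In (T) we put $-(x,y)=(y,x)$. In all settings, the {\it symmetric part}
of $C$ is $C^s=C\cap-C$. It is closed if $C$ is. In (C) and (P) we write
$H_x=\{\alpha\in\Phi:(x,\alpha)>0\}$ for a vector $x$. It is clear that
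\begin{equation}\label{E_half}
H_x\cup B\text{ is closed for every closed set }B\subseteq\Phi\cap x^\perp.
\end{equation}
The next lemma uses the familiar device of summing a set of roots (cf.\
\cite[Ch.~VI, \S1]{Bou}).

\begin{lemma}\label{L_sum}
Let $C\subseteq\Phi$ be closed in either sense, and let
$v_C=\sum_{\gamma\in C}\gamma$. Then $G(C^s)$ stabilizes $C$, so that
$C^s$ is a root system. Moreover, $(v_C,\alpha)=0$ for $\alpha\in C^s$,
and $(v_C,\alpha)>0$ for $\alpha\in C\setminus C^s$.
\end{lemma}

\begin{proof}
If $\alpha,\gamma\in C$ and $(\alpha,\gamma)<0$, then
$s_\alpha\gamma\in C$. This is trivial for $\gamma=-\alpha$. Otherwise
$s_\alpha\gamma=\gamma+a\alpha$ with $a>0$, which settles the $\R$-closed
case, and in the $\Z$-closed case we use that root strings are unbroken.
Consequently, for $\alpha\in C^s$, the reflection $s_\alpha$ stabilizes
$C$ and fixes $v_C$. For any $\alpha\in C$, each negative term of
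$\sum_{\gamma\in C}(\gamma,\alpha)$ cancels against the term of
$s_\alpha\gamma$. If $-\alpha\notin C$, the positive term
$(\alpha,\alpha)$ is not cancelled.
\end{proof}

In setting (P) it follows that, for $f=v_E$,
\begin{equation}\label{E_f}
E=\{\alpha\in\Phi:(f,\alpha)\ge0\},\qquad E^s=\Phi\cap f^\perp.
\end{equation}
Thus $E=\Phi^+\cup\Phi_J$ for a suitable choice of $\Phi^+$ and $J$.

Let $C$ be closed. In (C) and (P), the {\it components} of $C^s$ are its
irreducible components, and $\rk C^s$ is the dimension of its span. In
(T), the set $C^s$ is a union of sets $X_i\times X_i$ with nonempty and
disjoint $X_i$. We call these its components, and we put
$\rk C^s=\sum_i(|X_i|-1)$.

\begin{lemma}\label{L_face}
In each setting, the following holds for every closed set $C\subseteq E$.
\begin{enumerate}
\item[(i)] If $B\subseteq C^s$ is closed, then so is
$(C\setminus C^s)\cup B$. In particular, a set that is open in $E^s$ is
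open in $E$.
\item[(ii)] For $A\subseteq C$ we have $\cl(A)\cap C^s=\cl(A\cap C^s)$.
\item[(iii)] If $W\in\Reg(E)$ and $W\subseteq C$, then
$W\cap C^s\in\Reg(C^s)$.
\item[(iv)] $\Reg(C^s)$ is the direct product of the lattices
$\Reg(Y_i)$, where $Y_i$ runs over the components of $C^s$.
\end{enumerate}
\end{lemma}

\begin{proof}
For roots, (i) follows from \eqref{E_half} with $x=v_C$. For relations,
it suffices to note that $(x,y),(y,z)\in C$ and $(x,z)\in C^s$ imply
$(x,y),(y,z)\in C^s$. Taking $B=\cl(A\cap C^s)$ in (i) gives (ii), and
taking $A=\inte(W)$ in (ii) gives (iii). Finally, two elements of
different components form a closed set, and each component is closed.
Hence a subset of $C^s$ is closed if and only if it meets each component
in a closed set, which proves (iv).
\end{proof}

\begin{example}\label{E_ten}
Let $\Phi$ be of type $A_2$, with positive roots $\alpha$, $\beta$, and
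$\gamma=\alpha+\beta$, and let $E=\{\alpha,-\alpha,\beta,\gamma\}$. This
is an instance of both (C) and (P). The lattice $\Reg(E)$ consists of
\[
\emptyset,\quad\{\alpha\},\quad\{-\alpha\},\quad\{\beta,\gamma\},\quad
\{\alpha,\gamma\}
\]
and their five complements. It has maximal chains of lengths $3$ and $4$.
The sets $\{\alpha,\gamma\}$ and $\{-\alpha,\beta\}$ both have meet
$\emptyset$ with $\{\beta,\gamma\}$, while their join is $E$. Thus this
self-dual lattice satisfies neither semidistributive law.
\end{example}

\section{Retracting an interval via its top element}
\label{sec:retr}

Here we isolate the topological argument that is common to the three
settings. We write $\triangle(U,V)$ for the order complex of the open
interval between $U$ and $V$, and we regard the empty complex as
$S^{-1}$. We shall use three standard facts on finite posets and
complexes.

\begin{enumerate}
\item[(F1)] If $c:Q\to Q$ is order-preserving and $c(q)\ge q$ for all
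$q$, then $Q$ and $c(Q)$ have homotopy equivalent order complexes
\cite[Cor.~10.12]{Bj2}.
\item[(F2)] If a simplicial complex is covered by subcomplexes all of
whose nonempty intersections are contractible, then it is homotopy
equivalent to the nerve of the cover \cite[Th.~10.6]{Bj2}.
\item[(F3)] For bounded posets $Q,Q'$ with at least two elements each,
the proper part of $Q\times Q'$ is homeomorphic to the suspension of the
join of their proper parts \cite{Wa}. It is therefore contractible if one
of these is. If these have the homotopy types of $S^{d-2}$ and
$S^{d'-2}$, then it has that of $S^{d+d'-2}$.
\end{enumerate}

Let $V\in\Reg(E)$ and $Y=V^s$, and put
\[
\F(V)=\{W\in\Reg(E):Y\subseteq W\subseteq V\}.
\]
All members of $\F(V)$ have symmetric part $Y$. Let $V_1,\dots,V_k$ be
those members that are covered by $V$. For $S\subseteq\{1,\dots,k\}$ let
$V_S=\bigwedge_{j\in S}V_j$, where $V_\emptyset=V$. For $U\subseteq V$
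let $S(U)=\{j:U\subseteq V_j\}$. This notation is kept throughout.

\begin{definition}
We say that $V$ {\em splits} if the following conditions hold.
\begin{enumerate}
\item[(S1)] Each $V_S$ contains $Y$, and $V_S\subseteq V_j$ only if
$j\in S$.
\item[(S2)] For $W\in\F(V)$ and $B\in\Reg(Y)$ we have
$(W\setminus Y)\cup B\in\Reg(E)$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{P_retr}
Let $U\subsetneq V$ in $\Reg(E)$, assume that $V$ splits, and let
$S=S(U)$. If $U\setminus Y\ne V_S\setminus Y$, then $\triangle(U,V)$ is
contractible. Otherwise it is homotopy equivalent to the proper part of
$2^S\times[U\cap Y,Y]$, where the last interval is taken in $\Reg(Y)$.
\end{proposition}

\begin{proof}
For $T\subseteq\{1,\dots,k\}$ and $B\in\Reg(Y)$ put
\[
\varphi(T,B)=(V_T\setminus Y)\cup B.
\]
By (S1) and (S2), this set is regular closed, and it is contained in
$V_j$ if and only if $j\in T$. Hence
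$\varphi(T,B)\subseteq\varphi(T',B')$ if and only if $T\supseteq T'$ and
$B\subseteq B'$.

By Lemma~\ref{L_face}(iii), we may define $c(W)=\varphi(S(W),W\cap Y)$
for $W\in[\emptyset,V]$. The map $c$ is order-preserving, it satisfies
$c(W)\supseteq W$, and it fixes each $\varphi(T,B)$. Moreover, $c(W)=V$
only for $W=V$. Indeed, if $W\ne V$ contains $Y$, then $W$ lies below
some $V_j$, and so $S(W)\neq\emptyset$.

Thus $c$ maps the open interval $(U,V)$ onto the set of those
$\varphi(T,B)$ that lie in it, and (F1) applies. If $c(U)\ne U$, then
$c(U)$ is the least element of this set, whose order complex is then a
cone. If $c(U)=U$, the set is the proper part of the poset of pairs
$(T,B)$ with $T\subseteq S$ and $B\supseteq U\cap Y$.
\end{proof}

\section{The lattice of bipartitions of a parabolic set}
\label{sec:lattice}

In this section we show that, in setting (P), every regular closed set is
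clopen, and we describe these sets. For Weyl groups and $E=\Phi$ the
description of the {\it clopen} sets is known; see \cite{DCH,BS1}. That
case is closely tied to the affine results of \cite{BS1,BS2}, and we claim
no priority for it.

We need the case $E=\Phi^+$, which is due to Dyer
\cite[Lemma~1.7, Th.~1.8]{Dy}. An explicit statement may be found in
\cite[Th.~1.2]{GPX}.

\begin{theorem}[Dyer]\label{T_Dyer}
Let $P$ be a positive system of $\Phi$, and let $A\subseteq P$ be such
that $P\setminus A$ is $\R$-closed. Then the $\R$-closure of $A$ is an
inversion set, that is, it equals $P\cap H_z$ for a vector $z$ that is
orthogonal to no root.
\end{theorem}

\begin{theorem}\label{T_struct}
Assume setting {\em(P)}, or setting {\em(C)} with $E=\Phi$. For
$V\subseteq E$ the following are equivalent:
\begin{enumerate}
\item[(i)] $V$ is regular closed;
\item[(ii)] $V$ is clopen;
\item[(iii)] there are a vector $x$ and mutually orthogonal sets
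$Y,Z\subseteq E^s$ such that $\Phi\cap x^\perp=Y\cup Z$ and
$V=(H_x\cap E)\cup Y$.
\end{enumerate}
In {\em(iii)} we necessarily have $Y=V^s$ and $Z=(E\setminus V)^s$.
\end{theorem}

\begin{proof}
In (iii), each of $Y$ and $Z$ is the set of roots in a linear subspace,
so it is closed and symmetric. Since
$E\setminus V=(H_{-x}\cap E)\cup Z$, the last assertion follows, and
\eqref{E_half} gives (ii). Clearly (ii) implies (i). Assume now (i), and
put $O=\inte(V)$ and $D=E\setminus O$.

\medskip
{\sc Case 1.} $E=\Phi$. Let $Y=V^s$, $Z=(\Phi\setminus V)^s$, and
$x=v_V$. As $Z\subseteq D^s$, Lemma~\ref{L_sum} shows that $G(Z)$
stabilizes $D$, hence $O$, and hence $V$. Therefore $x\perp Z$. By the
same lemma, $x\perp Y$ and $V\setminus Y\subseteq H_x$. Each root lies in
$Y$, in $Z$, or in $\pm(V\setminus Y)$. Thus $\Phi\cap x^\perp=Y\cup Z$
and $V=H_x\cup Y$.

It remains to prove $Y\perp Z$. By Lemma~\ref{L_face}(ii), $Y$ lies in
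the span of $O\cap Y$. Suppose, then, that $\beta\in O\cap Y$ and
$\alpha\in Z$ are not orthogonal. Both $s_\alpha$ and $s_\beta$ stabilize
$V$, and so
\[
\pm\alpha,\ \pm s_\beta\alpha\in Z\subseteq D,\qquad
\pm\beta,\ \pm s_\alpha\beta\in V.
\]
We have $\alpha-s_\beta\alpha=p\beta$ and $\beta-s_\alpha\beta=q\alpha$
with $0<pq<4$. In the $\R$-closed case the first equation gives
$\beta\in D$, which is false. In the $\Z$-closed case $p$ and $q$ are
integers, so one of them is $\pm1$. This gives $\beta\in D$ or
$\alpha\in V$, and both are false.

\medskip
{\sc Case 2.} {\em Setting {\em(P)} in general.} Let $\Psi=E^s$. By
Lemma~\ref{L_face}(iii) and Case~1, there is a vector $u$ with
\[
\Psi\cap u^\perp=Y\cup Z,\qquad Y\perp Z,\qquad
V\cap\Psi=(H_u\cap\Psi)\cup Y.
\]
The set $V\cap\Psi$ is open in $\Psi$, hence in $E$, and so it is
contained in $O$.

The group $G=G(Y\cup Z)$ stabilizes $Y$ and $Z$. By Lemma~\ref{L_sum} it
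stabilizes $E$, the subgroup $G(Y)$ stabilizes $V$, and $G(Z)$ stabilizes
$D$. Since $O=\inte(V)$ and $V=\cl(O)$, it follows that $G$ stabilizes
both $O$ and $V$.

By \eqref{E_f}, a generic vector close to $f+\varepsilon u$, for small
$\varepsilon>0$, defines a positive system $P$ with
\[
(E\setminus\Psi)\cup(H_u\cap\Psi)\subseteq P\subseteq E.
\]
The set $P\setminus O=P\cap D$ is closed. Theorem~\ref{T_Dyer} therefore
gives a vector $z$, orthogonal to no root, with
$P\cap H_z=\cl(O\cap P)\subseteq V$. We claim that
\begin{equation}\label{E_signs}
O\setminus Y\subseteq H_z,\qquad E\setminus(V\cup Z)\subseteq H_{-z}.
\end{equation}
The first inclusion holds because $O\setminus Y\subseteq O\cap P$. Let
$\gamma\in E\setminus(V\cup Z)$. If $\gamma\in P$, then $\gamma\notin V$
forces $(z,\gamma)<0$. If $\gamma\notin P$, then $\gamma\in\Psi$ and
$(u,\gamma)<0$. Thus $-\gamma\in O\setminus Y$, and again $(z,\gamma)<0$.

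Now put $x=\sum_{g\in G}gz$. This vector is fixed by $G$, so it is
orthogonal to $Y\cup Z$. The left-hand sides in \eqref{E_signs} are
$G$-stable, so \eqref{E_signs} remains true with $x$ in place of $z$. The
closed set $H_x\cup Y$ then contains $O$, and hence $V$. We conclude that
$(x,\cdot)$ is positive on $V\setminus Y$, zero on $Y\cup Z$, and
negative on the rest of $E$. As $E\cup-E=\Phi$, this is (iii).
\end{proof}

In the situation of the theorem we write $\Bip(E)$ for $\Reg(E)$. By
(iii), the lattice $\Bip(\Phi)$ is the same for both closure operators.
The following statements make up Dyer's conjecture \cite[\S2.5]{Dy} for
finite Coxeter groups.

\begin{corollary}\label{C_Dyer}
In setting {\em(P)}, the closure of every open set is clopen. The clopen
sets form an ortholattice, in which joins are closures of unions and
orthocomplements are set complements. The map $A\mapsto A\cap E^s$
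commutes with closure, and it induces a $G(E^s)$-equivariant homomorphism
of ortholattices $\Bip(E)\to\Bip(E^s)$.
\end{corollary}

\begin{proof}
The first two statements follow from Theorem~\ref{T_struct}. The map
commutes with closure by Lemma~\ref{L_face}(ii), so it preserves joins.
It preserves complements, and hence meets. Equivariance is obvious.
\end{proof}

\section{Cover relations and rank function}
\label{sec:cover}

We remain in setting (P). We determine the elements $V_j$ and their meets,
and we deduce that $\Bip(\Phi)$ is graded.

Let $V=(H_x\cap E)\cup Y$ and $Z$ be as in Theorem~\ref{T_struct}. Choose
a system $\Pi$ of simple roots on which $(x,\cdot)$ is nonnegative, and
let $\Pi_0=\Pi\cap x^\perp$. Then $Y\cup Z=\Phi_{\Pi_0}$ and
$Y=\Phi_{\Pi_0\cap Y}$. We call $\delta\in\Pi\setminus\Pi_0$ a
{\it descent} of $V$ if either $\delta\in E\setminus E^s$, or
$\delta\in E^s$ and $\delta\perp Y$. Let $\Des(V)$ be the set of
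descents. For $S\subseteq\Des(V)$ we put
\[
V(S)=(V\setminus\Phi_{\Pi_0\cup S})\cup Y,
\]
so that $\Des(V)\setminus V(S)=S$.

\begin{proposition}\label{P_par}
In setting {\em(P)}, every $V\in\Bip(E)$ splits. The elements $V_j$ are
the sets $V(\{\delta\})$ with $\delta\in\Des(V)$, and, with this
indexing, $V_S=V(S)$. If $E=\Phi$, then $\F(V)$ is the Boolean lattice
formed by the sets $V(S)$.
\end{proposition}

\begin{proof}
We first check that $V(S)$ is clopen. Let $\Xi=\Phi_{\Pi_0\cup S}$, and
choose $y$ such that $(y,\cdot)$ vanishes on $\Pi_0\cup S$ and is
positive on the other simple roots. On $\Phi\setminus\Xi$ the forms
$(x,\cdot)$ and $(y,\cdot)$ have the same signs. Hence
\[
V(S)=(H_y\cap E)\cup Y,\qquad
E\setminus V(S)=(H_{-y}\cap E)\cup\bigl((E\cap\Xi)\setminus Y\bigr).
\]
By \eqref{E_half}, it suffices to show that $(E\cap\Xi)\setminus Y$ is
closed. As $(f,\cdot)$ is nonnegative on $\Pi_0\cup S$, we have
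$(E\cap\Xi)^s=\Phi_{\Pi_0\cup(S\cap E^s)}$. Each simple root of this
system lies in $Y$ or is orthogonal to $Y$. Thus
$(E\cap\Xi)^s\setminus Y=(E\cap\Xi)^s\cap Y^\perp$ is closed, and
Lemma~\ref{L_face}(i) applies.

Next let $W\in\F(V)$, and write $W=(H_w\cap E)\cup Y$ with
$\Phi\cap w^\perp=Y\cup Z_W$. Since $Z\subseteq Z_W$, the vector $w$ is
orthogonal to $\Pi_0$. Suppose that $\delta\in\Pi\setminus\Pi_0$ is not a
descent. Then $-\delta\in E\setminus V$, so $(w,\delta)\ge0$. Equality
would put $\delta$ in $Z_W\subseteq E^s\cap Y^\perp$ and make it a
descent. Hence $(w,\delta)>0$. Now let
\[
T=\Des(V)\setminus W=\{\delta\in\Des(V):(w,\delta)\le0\}.
\]
If $T=\emptyset$, then $w$ and $x$ have the same signs on all roots, and
$W=V$. In any case, the elements of
$(V\setminus Y)\cap\Phi_{\Pi_0\cup T}$ are nonnegative combinations of
$\Pi_0\cup T$, so none of them lies in $H_w$. Therefore
\begin{equation}\label{E_below}
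W\subseteq V(\Des(V)\setminus W).
\end{equation}
It follows that the maximal elements of $\F(V)\setminus\{V\}$ are the
sets $V(\{\delta\})$. We have $V(S)\subseteq V_S$, so $V_S\in\F(V)$.
Since $V_S\cap S=\emptyset$, the inclusion \eqref{E_below} gives
$V_S=V(S)$. This proves (S1). If $E=\Phi$, then $-\delta\in E\setminus V$
holds for the descents too. In that case $(w,\cdot)$ is nonnegative on
$\Pi$, and $W=V(T)$.

For (S2), let $B\in\Bip(Y)$. Write $B=(H_b\cap Y)\cup Y_B$ with
$Y\cap b^\perp=Y_B\cup Z_B$, where $b$ is taken in the span of $Y$. For
small $\varepsilon>0$, the vector $w+\varepsilon b$ and the sets $Y_B$
and $Z_B\cup Z_W$ represent $(W\setminus Y)\cup B$ as in
Theorem~\ref{T_struct}(iii).
\end{proof}

\begin{corollary}
If $\Phi$ has rank $r$, then $\Bip(\Phi)$ is graded of rank $2r$, with
rank function $\rho(V)=r+\rk V^s-\rk(\Phi\setminus V)^s$.
\end{corollary}

\begin{proof}
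Let $V$ cover $U$. In the proof of Proposition~\ref{P_retr} we then have
$c(U)=U$. So either $U=V(\{\delta\})$, or $U=V\setminus A$ for an atom
$A$ of $\Bip(Y)$. In the first case, passing from $V$ to $U$ preserves
$Y$ and raises the rank of $Z$ by one. In the second case
$A^s=\emptyset$, since otherwise (S2) would allow us to replace $A^s$ by
one of its positive systems. Thus $Z$ is preserved, and the cover
$\emptyset\subset A$ in $\Bip(Y)$ is of the first kind. The latter means
that $U^s=(Y\setminus A)^s$ has rank $\rk Y-1$. In both cases
$\rho(U)=\rho(V)-1$.
\end{proof}

\section{The topology of the order complex of
$\Bip(\Phi)\setminus\{\emptyset,\Phi\}$}
\label{sec:top}

We now analyze the intervals $[U\cap Y,Y]$ that appear in
Proposition~\ref{P_retr}. By Lemma~\ref{L_face}(iv), it is enough to
consider one component at a time.

\begin{theorem}\label{T_sphere}
If $\Phi$ is irreducible of rank $r\ge1$, then the proper part of
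$\Bip(\Phi)$ is homotopy equivalent to $S^{r-1}$.
\end{theorem}

\begin{proof}
We work in the span $\R^r$ of $\Phi$. Let $\mathcal A$ be the finite
family of the sets $H_a$ with $a\ne0$. They belong to the proper part of
$\Bip(\Phi)$. The span of $H_a$ is stable under every reflection
$s_\alpha$, because either $\alpha\perp a$, or $\alpha$ lies in this
span. By irreducibility, $H_a$ spans $\R^r$.

For $A\in\mathcal A$, let $\triangle_A$ be the order complex of
$\{V:A\subseteq V\ne\Phi\}$, and let
\[
K_A=\{x\in S^{r-1}:(x,\alpha)\ge0\text{ for all }\alpha\in A\}.
\]
If $V=H_x\cup Y$ is neither $\emptyset$ nor $\Phi$, then $x\ne0$, as
$\Phi$ is not a union of two nonempty orthogonal sets. Hence the
$\triangle_A$ cover $\triangle(\emptyset,\Phi)$. A nonempty intersection
of them is a cone, whose apex is the join of the sets $A$ involved. The
$K_A$ are subcomplexes of the Coxeter complex, and they cover $S^{r-1}$
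because a unit vector $a$ lies in $K_{H_a}$. A nonempty intersection of
them is the spherical section of a pointed convex cone, so it is
contractible.

The two covers have the same nerve. Indeed, if some members $A$ of
$\mathcal A$ are contained in $V=H_x\cup Y\ne\Phi$, then $x/|x|$ lies in
each of the corresponding $K_A$. Conversely, if $x$ lies in each of these
$K_A$, then the sets $A$ are contained in the clopen set
$H_x\cup(\Phi\cap x^\perp)\ne\Phi$. The theorem follows from (F2).
\end{proof}

\begin{proposition}\label{P_factor}
Let $Y$ be an irreducible root system, or a full relation $X\times X$
with $X\neq\emptyset$, and let $B\in\Reg(Y)$, $B\ne Y$.
\begin{enumerate}
\item[(i)] If $B=\emptyset$, then $\triangle(B,Y)\simeq S^{\rk Y-1}$.
\item[(ii)] If $B\cup-B=Y$, then $[B,Y]$ is a Boolean lattice of rank
$\rk Y-\rk B^s$.
\item[(iii)] In all other cases $\triangle(B,Y)$ is contractible.
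\end{enumerate}
\end{proposition}

\begin{proof}
Let $Y$ be a root system. Then (i) is Theorem~\ref{T_sphere}. The
interval $[B,Y]$ is dual to $[\emptyset,V]$ with $V=Y\setminus B$, and we
apply Section~\ref{sec:cover} to $V$, with $E=\Phi=Y$. In case (ii) we
have $V^s=\emptyset$. So $[\emptyset,V]=\F(V)$ is Boolean, of rank
$|\Pi\setminus\Pi_0|=\rk Y-\rk B^s$. In case (iii), $\Pi\cap V^s$ is a
nonempty proper subset of $\Pi$. By irreducibility, some
$\delta\in\Pi\setminus V^s$ is not orthogonal to $V^s$. This root is not
in $\Pi_0$ and is not a descent, so it belongs to $V(S)\setminus V^s$ for
all $S$. By Proposition~\ref{P_retr}, $\triangle(\emptyset,V)$ is
contractible.

For $Y=X\times X$ the statements are due to Hetyei and Krattenthaler.
Part (i) is \cite[Th.~9.3]{HK}. In (ii), all $m$ blocks of $B$ are
underlined. The elements above $B$ arise by merging adjacent blocks, and
$m-1=\rk Y-\rk B^s$. In (iii), $B$ has a nonunderlined block other than
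$X$. Now \cite[Th.~10.4]{HK} applies; it says that an interval $[U,V]$ in
$\Bip(X)$ is contractible if some $x$ with $(x,x)\in V\setminus U$ has
different blocks in $U$ and in $V$.
\end{proof}

\section{Closed subsets of crystallographic root systems}
\label{sec:cryst}

The aim of this section is to prove the following result. A regular
closed set need not be clopen in setting (C), so it cannot be described
by a linear form. We work with sums of roots instead.

\begin{proposition}\label{P_cryst}
In setting {\em(C)}, every $V\in\Reg(E)$ splits.
\end{proposition}

Given a closed symmetric set $Y$, we call $A\subseteq\Phi$
{\it $Y$-stable} if $(A+Y)\cap\Phi\subseteq A$. Parts (i) and (ii) of the
next lemma are standard.

\begin{lemma}\label{L_Jacobi}
Let $\beta=\beta_1+\dots+\beta_m$, where $\beta$ and all $\beta_t$ are
roots.
\begin{enumerate}
\item[(i)] For some $t$ we have $\beta-\beta_t\in\Phi\cup\{0\}$.
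Consequently, $\cl(A)$ consists of all roots that are sums of elements of
$A$.
\item[(ii)] If $\alpha$ and $\alpha+\beta$ are roots, then
$\alpha+\beta_t\in\Phi\cup\{0\}$ for some $t$.
\item[(iii)] If $A$ is $Y$-stable and disjoint from $Y$, then $\cl(A)$ is
$Y$-stable.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), choose $t$ with $(\beta,\beta_t)>0$ and use \cite[\S9.4]{Hu1}.
The consequence follows by induction on $m$. For (ii), let $\mathfrak g$
be the complex semisimple Lie algebra with root system $\Phi$. Its root
spaces satisfy $[\mathfrak g_\gamma,\mathfrak g_\delta]\ne0$ if and only
if $\gamma+\delta\in\Phi\cup\{0\}$, and the bracket is
$\mathfrak g_{\gamma+\delta}$ if $\gamma+\delta\in\Phi$
\cite[\S\S8.3, 8.4]{Hu1}. By (i), $\mathfrak g_\beta$ lies in the
subalgebra generated by the $\mathfrak g_{\beta_t}$. If all of these
commuted with $\mathfrak g_\alpha$, then so would $\mathfrak g_\beta$.
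For (iii), let $\beta_1,\dots,\beta_m\in A$ and $\alpha\in Y$, with
$\alpha+\beta\in\Phi$. The sum $\alpha+\beta_t$ provided by (ii) is
nonzero because $\beta_t\notin Y$. So it lies in $A$, and $\alpha+\beta$
is a sum of elements of $A$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P_cryst}]
Let $Y=V^s$. We proceed in three steps.

\smallskip
{\sc Step 1.} {\em Condition {\em(S2)} holds.} Let $W\in\F(V)$,
$O=\inte(W)$, and $D=E\setminus O=\cl(E\setminus W)$. By
Lemma~\ref{L_face} and Theorem~\ref{T_struct}, the set $W\cap E^s$ is
open in $E$. Hence $Y\subseteq O$.

The sets $E$, $W$, and $Y$ are $Y$-stable. Since $Y=-Y$, the difference
of two $Y$-stable sets is $Y$-stable. Thus $E\setminus W$ is $Y$-stable.
By Lemma~\ref{L_Jacobi}(iii) the same is true of $D$, hence of
$O\setminus Y$, and hence of $\cl(O\setminus Y)$. Therefore
$\cl(O\setminus Y)\cup Y$ is closed, and so it equals $W$. As
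$W\setminus Y$ is closed, we get $\cl(O\setminus Y)=W\setminus Y$.

Let $B\in\Reg(Y)$. Then $Y\setminus B$ is closed by
Theorem~\ref{T_struct}, and $D\cup(Y\setminus B)$ is closed because $D$
is $Y$-stable. Hence $(O\setminus Y)\cup B$ is open. Its closure is
$(W\setminus Y)\cup B$, since this set is closed by
Lemma~\ref{L_face}(i).

\smallskip
{\sc Step 2.} {\em Each $V_S$ contains $Y$.} Form the family
$\F(V\cap E^s)$ in $\Bip(E^s)$. By Proposition~\ref{P_par}, it has a
least element $F$. Every $V_j\cap E^s$ belongs to the family. Thus $F$ is
open in $E$ and contained in all $V_j$, which gives
$Y\subseteq F\subseteq V_S$.

\smallskip
{\sc Step 3.} {\em If $j\notin S$, then $V_S\not\subseteq V_j$.} We may
assume $S\ne\emptyset$. Write $O_i$ and $D_i$ for the sets $O$ and $D$
that belong to $W=V_i$. Choose $\gamma\in V\setminus V_j$ with
$(v_V,\gamma)$ minimal. Then $\gamma\notin Y$, and
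\begin{equation}\label{E_indec}
\gamma\text{ is not a sum of two or more elements of }V\setminus Y.
\end{equation}
Otherwise the summands would lie in $V_j$, by Lemma~\ref{L_sum} and
minimality, and so would $\gamma$.

Let $i\in S$. The set $M=\cl((O_i\cup O_j)\setminus Y)$ is $Y$-stable. So
$M\cup Y$ is closed, and it contains $V_i\vee V_j=V$. Thus $\gamma\in M$,
and \eqref{E_indec} forces $\gamma\in O_i\cup O_j$. Since
$\gamma\notin V_j$, we have shown that $\gamma\notin D_i$ for all
$i\in S$.

We claim that $\gamma$ is not even in the closure of
$\bigcup_{i\in S}D_i$. Suppose that $\gamma=\gamma_1+\dots+\gamma_m$ with
all summands in this union and $m$ minimal. No summand equals $\gamma$.
By Lemma~\ref{L_Jacobi}(i), we may therefore assume that
$\beta=\gamma_2+\dots+\gamma_m$ is a root, and then $\beta\in E$. Let
$\gamma_1\in D_i$, where $i\in S$. The set $D_i$ is closed and
$Y$-stable, and it does not contain $\gamma=\gamma_1+\beta$. Hence
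$\beta\notin D_i\cup Y$, so that $\beta\in V\setminus Y$. As
$\gamma_1\notin Y$, it follows from \eqref{E_indec} that
$\gamma_1\notin V$. Consequently $\gamma_1$ belongs to {\it all\/} the
sets $D_l$.

By Lemma~\ref{L_Jacobi}(ii), there is $t\ge2$ with
$\gamma_1+\gamma_t\in\Phi\cup\{0\}$. If this sum is zero, we delete both
summands. If it is a root, it lies in any $D_l$ that contains $\gamma_t$,
and we merge the two summands. Either way the minimality of $m$ is
contradicted, and the claim is proved. It shows that
$\gamma\in\inte(\bigcap_{i\in S}O_i)\subseteq V_S$, whereas
$\gamma\notin V_j$.
\end{proof}

\section{Transitive relations}
\label{sec:trans}

Apart from its loops, a transitive relation is a closed set of roots of
type $A$. In this section we take care of the loops.

\begin{proposition}\label{P_trans}
In setting {\em(T)}, every $V\in\Reg(E)$ splits.
\end{proposition}

\begin{proof}
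For $A\subseteq E$, let $A^\circ$ be the set of pairs $(x,y)\in A$ with
$x\ne y$. We identify such a pair with the root $e_x-e_y$. Then $E^\circ$
is an instance of (C). Since a walk between distinct points contains a
path, we have $\cl(A)^\circ=\cl(A^\circ)$, where the right-hand side
refers to $\Z$-closure. Passing to complements gives
$\inte(A)^\circ=\inte(A^\circ)$. Thus $W\mapsto W^\circ$ is a lattice
homomorphism from $\Reg(E)$ to $\Reg(E^\circ)$. Moreover, a set that is
open in $E^\circ$ is open in $E$, as its complement contains all loops
of $E$.

Let $X_i\times X_i$ be a component of $Y=V^s$, and let $K\times K$ be the
component of $E^s$ containing it. By Lemma~\ref{L_face}, each
$W\in\Reg(E)$ restricts to a bipartitional relation on $K$. In the
restriction of $V$, the set $X_i$ is an underlined block. Let $K^-$ and
$K^+$ be the unions of the blocks before and after it. For
$B_i\in\Bip(X_i)$, the relation
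\[
F_i(B_i)=(K^-\times X_i)\cup(X_i\times K^+)\cup(K^-\times K^+)\cup B_i
\]
is bipartitional on $K$, hence open in $E$, and it meets $Y$ in $B_i$.

Every $W\in\F(V)$ contains $F_i(B_i)$. Indeed, let $a\in K^-$,
$x\in X_i$, and $b\in K^+$. Then $(x,x)\in W$, while $(x,a)$ and $(b,x)$
are not in $W$. As $(K\times K)\setminus W$ is transitive, we get
$(a,x),(x,b)\in W$, and so $(a,b)\in W$.

To prove (S2), let $W\in\F(V)$ and $B=\bigcup_iB_i\in\Reg(Y)$. All loops
of $V$ lie in $Y$, so $W\setminus Y=W^\circ\setminus Y^\circ$. By
Proposition~\ref{P_cryst}, applied to $V^\circ$, this set is the
$\Z$-closure of an open set $O\subseteq E^\circ$. The set
$(W\setminus Y)\cup B$ is closed by Lemma~\ref{L_face}(i). It is
therefore the closure of the open set $O\cup\bigcup_iF_i(B_i)$.

We turn to (S1). The open set $\bigcup_iF_i(X_i\times X_i)$ contains $Y$
and lies in every $V_j$, so $Y\subseteq V_S$. Each $W\in\F(V)$ equals
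$W^\circ\cup Y$. Hence the $V_j^\circ$ are distinct members of
$\F(V^\circ)\setminus\{V^\circ\}$. They are covered by $V^\circ$. For, if
$R\in[V_j^\circ,V^\circ]$ has interior $O$ in $E^\circ$, then
$R'=\cl(O\cup\inte(V_j))$ belongs to $[V_j,V]=\{V_j,V\}$, and
$(R')^\circ=R$. Finally, $V_S\subseteq V_j$ implies
$\bigwedge_{l\in S}V_l^\circ\subseteq V_j^\circ$, and then $j\in S$ by
Proposition~\ref{P_cryst}.
\end{proof}

\section{Regular and irregular intervals in $\Reg(E)$}
\label{sec:int}

We can now determine the homotopy type of every interval. The terms
``regular'' and ``irregular'' are borrowed from \cite{HK}; they are
unrelated to the term ``regular closed.''

\begin{definition}\label{D_regular}
Let $U\subsetneq V$ in $\Reg(E)$. Let $k(U,V)$ be the number of coatoms
of $[U,V]$ that contain $V^s$, and let $V'$ be their meet (with $V'=V$ if
there are none). The interval $[U,V]$ is {\em regular} if
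\begin{enumerate}
\item[(R1)] $U\setminus V^s=V'\setminus V^s$, and
\item[(R2)] each component of $V^s$ is either disjoint from $U$ or
contained in $U\cup-U$.
\end{enumerate}
Otherwise it is {\em irregular}. If $z(U,V)$ denotes the number of
components of $V^s$ that are disjoint from $U$, we put
\[
d(U,V)=k(U,V)+z(U,V)+\rk V^s-\rk U^s.
\]
\end{definition}

\begin{theorem}\label{T_main}
Let $E$ be a finite transitive relation, a closed subset of a
crystallographic root system, or a parabolic subset of any finite root
system, as in Definition~\ref{D_settings}. Let $U\subsetneq V$ in
$\Reg(E)$. If $[U,V]$ is regular, then $\triangle(U,V)$ is homotopy
equivalent to a sphere of dimension $d(U,V)-2$. If $[U,V]$ is irregular,
then $\triangle(U,V)$ is contractible.
\end{theorem}

\begin{proof}
The element $V$ splits, by Propositions~\ref{P_par}, \ref{P_cryst}, and
\ref{P_trans}. With $S=S(U)$ we have $|S|=k(U,V)$ and $V_S=V'$. If (R1)
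fails, Proposition~\ref{P_retr} gives contractibility. If (R1) holds, the
same proposition and Lemma~\ref{L_face}(iv) show that $\triangle(U,V)$ is
homotopy equivalent to the proper part of
\[
2^S\times\prod_i[U\cap Y_i,Y_i],
\]
where $Y_i$ runs over the components of $V^s$. We discard the factors
with one element and apply (F3). If (R2) fails, one factor has a
contractible proper part by Proposition~\ref{P_factor}(iii), and hence so
has the product.

Assume that (R2) holds. Put $d_i=\rk Y_i+1$ if $U\cap Y_i=\emptyset$, and
$d_i=\rk Y_i-\rk(U\cap Y_i)^s$ otherwise. The discarded factors have
$d_i=0$. By Proposition~\ref{P_factor}, the others have proper parts
homotopy equivalent to $S^{d_i-2}$. So we obtain a sphere of dimension
$|S|+\sum_id_i-2$. Since $\rk U^s=\sum_i\rk(U\cap Y_i)^s$, this is
$d(U,V)-2$.
\end{proof}

The M\"obius function of an interval is the reduced Euler characteristic
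of its order complex, so we have the following consequence.

\begin{corollary}
In each of the three settings, $\mu(U,V)=(-1)^{d(U,V)}$ if $[U,V]$ is
regular, and $\mu(U,V)=0$ if it is irregular.
\end{corollary}

For $E=X\times X$, our regular intervals are thus the same as those of
\cite[Def.~10.1]{HK}, both being the intervals with nonzero M\"obius
function.

\begin{example}
In Example~\ref{E_ten}, let $V=E$. Then $V^s=\{\alpha,-\alpha\}$, and
this set is the only coatom containing $V^s$. For $U=\{\alpha\}$ the
interval is regular, with $d(U,V)=1+0+1-0=2$. It is a pentagon, and its
proper part is homotopy equivalent to $S^0$. In contrast to
\cite[Prop.~10.2]{HK}, a regular interval therefore need not be a product
of Boolean lattices and lattices $\Bip(X)$ or $\Bip(\Phi)$. For
$U=\{\alpha,\gamma\}$ condition (R1) fails, and the open interval is a
single point.
\end{example}

We close by evaluating the theorem for the whole lattice. A transitive
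relation $E$ on $X$ induces a partial order on the classes of the
equivalence relation generated by $E^s$. We call this the
{\it associated poset} of $E$.

\begin{corollary}\label{C_whole}
Let $E$ be nonempty.
\begin{enumerate}
\item[(i)] If $E$ is a transitive relation with $\ell$ loops, whose
associated poset has $c$ cover relations, then the proper part of
$\Reg(E)$ is homotopy equivalent to $S^{\ell+c-2}$.
\item[(ii)] If $E=\Phi^+\cup\Phi_J$, where $\Phi$ has rank $r$ and
$\Phi_J$ has $c(J)$ components, then the proper part of $\Bip(E)$ is
homotopy equivalent to $S^{r+c(J)-2}$.
\end{enumerate}
\end{corollary}

\begin{proof}
We take $U=\emptyset$ and $V=E$, so that (R2) holds.

(i) If the class $L$ covers the class $K$, then $K\times L$ is clopen. A
closed set containing $E^s$ either contains $K\times L$ or is disjoint
from it, and it equals $E$ if it contains all $c$ of these sets. Hence
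the coatoms containing $E^s$ are the $c$ sets $E\setminus(K\times L)$.
The union of the sets $K\times L$ has closure $E\setminus E^s$. Therefore
$V'=E^s$, and (R1) holds. Finally, $z(U,V)+\rk E^s=\ell$.

(ii) In Section~\ref{sec:cover} we have $\Pi_0=J$,
$\Des(E)=\Pi\setminus J$, and $V'=V(\Pi\setminus J)=\Phi_J$. So (R1)
holds, and $d(U,V)=(r-|J|)+c(J)+|J|$.
\end{proof}

\end{document}
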